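\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathrm E}

\title{On the distribution of sums of arbitrary residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griggs determined how many of the $2^n$ subset sums of $n$ reduced residues mod $q$ can lie in a set of $k$ residues. We remove the hypothesis that the residues be reduced. For all $q$, $n$, $k$, and in every finite abelian group, we bound this number in terms of how many terms lie outside each subgroup. The bound is the lower bound given by a family of simple examples, with two of those terms discarded, and discarding only one makes it false. For $n<q$ we also find exactly how many terms must lie outside each subgroup for Griggs's bound to hold for all $k$.
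\end{abstract}

\maketitle

\section{Introduction}

Vaughan and Wooley \cite{VW} asked how many of the $2^n$ sums $\sum_{i=1}^n\varepsilon_ia_i$, with $\varepsilon_i\in\{0,1\}$, can be divisible by $q$ when every $a_i$ is coprime to $q$. They answered the question for $q>\lceil n/2\rceil$. Griggs \cite{Gr} answered it for all $q$ and $n$, and for any number of target residues. Write $\binom nj_q$ for the number of subsets of an $n$-set whose size is congruent to $j$ mod $q$. Griggs's theorem says that if the $a_i$ are reduced residues, then the proportion of the sums that lie in a set of $k$ residues is at most
\[
B_q^n(k)=2^{-n}\sum_{(n-k)/2\le j<(n+k)/2}\binom nj_q\qquad(0\le k\le q),
\]
and that this value is attained when all $a_i=1$. We extend $B_q^n$ linearly between consecutive integers and put $B_q^n(x)=1$ for $x\ge q$.

Here we allow the $a_i$ to be arbitrary nonzero residues. The sums can then cluster more strongly. Let $H=d\Z_q$ be the subgroup of index $d$, and take the sequence
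\[
\underbrace{1,\dots,1}_{t},\ \underbrace{d,\dots,d}_{n-t}.\tag{1}
\]
A suitable union of $j$ cosets of $H$ receives a proportion $B_d^t(j)$ of the sums. By concavity, for every $k$ some $k$ residues receive a proportion at least $B_d^t(k/|H|)$. Thus the number $\nu(H)$ of terms outside $H$ matters, and one may guess that for every sequence generating the group the proportion is at most
\[
\max_{H}B_{[\Z_q:H]}^{\nu(H)}\bigl(k/|H|\bigr),\tag{2}
\]
where $H$ runs over the proper subgroups. The subgroup $H=0$ contributes Griggs's bound.

This guess is false, but only barely. Our main theorem says that (2) is an upper bound once $\nu(H)$ is lowered by $2$ for each $H\ne0$, and that lowering it by $1$ does not suffice. There is no restriction on $q$, $n$, $k$ or the $a_i$, and $\Z_q$ may be replaced by any finite abelian group. On the way we show that Griggs's bound itself holds whenever $\nu(H)\ge\lfloor n/|H|\rfloor$ for every proper subgroup $H$. Coprimality amounts to $\nu(H)=n$, so this contains Griggs's theorem. For $n<q$ none of these thresholds can be lowered.

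The subject goes back to Littlewood and Offord \cite{LO}, whose problem was solved by Erd\H os \cite{Er} on the line and by Kleitman \cite{Kl} in higher dimensions. The work closest to ours is that of Ju\v skevi\v cius and \v Semetulskis \cite{JS}. Sharpening an estimate of Tiep and Vu \cite{TV}, they carried Griggs's bound over to arbitrary groups, with a modulus determined by the least order of a term. A few terms of small order make such a bound weak. We treat only abelian groups, where the next natural step is to count the terms outside each subgroup, much as Hal\'asz \cite{Ha} counted vectors away from each hyperplane.

For the number of \emph{distinct} sums that step is classical. Kneser's theorem \cite{Kn} implies that there are at least $|H|(\nu(H)+1)$ of them, where $H$ is their stabilizer; see \cite{DGMS}. Our results are counterparts of this bound for the whole distribution. Inverse theorems in finite abelian groups appear in \cite{KNP}. Estimates for sums of random subsets of a fixed size, for sets not concentrated in a coset, appear in \cite{CDFL,NTV}. Those estimates lose constant factors.

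\section{The main result}

For a finite sequence $A=(a_1,\dots,a_n)$ in an abelian group $G$ and a subgroup $H$, let $\nu(H)=\nu_A(H)$ be the number of $i$ with $a_i\notin H$. Put
\[
\nu^*(0)=\nu(0),\qquad \nu^*(H)=\max(\nu(H)-2,\,0)\quad(H\ne0).
\]
Let $\mu_A(P)$ be the proportion of the $2^n$ sums $\sum\varepsilon_ia_i$ that lie in $P$. Nothing is lost by deleting zero terms and replacing $G$ by the subgroup that $A$ generates.

\begin{theorem}
Let $A$ be a sequence of $n\ge1$ nonzero elements generating a finite abelian group $G$, and let $P\subseteq G$ with $|P|=k$. Then
\[
\mu_A(P)\le\max_{H\ne G}B_{[G:H]}^{\nu^*(H)}\bigl(k/|H|\bigr),
\]
the maximum being over all proper subgroups, including $0$. For cyclic groups this is best possible in the following sense.
\begin{itemize}
\item[(a)] For every such $A$ in $\Z_q$ and every $k\le q$, there are a sequence $A'$ of $n$ nonzero residues with $\nu_{A'}\ge\nu_A$ and a $k$-set $P'$ for which $\mu_{A'}(P')$ is at least {\rm(2)}.
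\item[(b)] The inequality fails if the $2$ in the definition of $\nu^*$ is replaced by $1$, even for $k=1$ and with all $\nu(H)$ arbitrarily large.
\end{itemize}
\end{theorem}

The proof rests on the following extension of Griggs's theorem, in which no terms are discarded.

\begin{theorem}
Let $A$ be a finite sequence in any abelian group, and let $q\ge2$ and $r\ge0$ be integers. Suppose that $|H|(\nu(H)+1)>r$ for every subgroup $H$ with $|H|<q$. Then $\mu_A(P)\le B_q^r(|P|)$ for every finite set $P$.
\end{theorem}

We first fix notation. The \emph{concentration function} of a finitely supported probability distribution $\mu$ is
\[
Q(x)=\max\Bigl\{\sum_zf(z)\mu(z):0\le f\le1,\ \sum_zf(z)\le x\Bigr\}\qquad(x\ge0).
\]
It is concave and linear between consecutive integers, and $Q(k)$ is the sum of the $k$ largest masses. We write $Q_A$ for the concentration function of $\mu_A$. By Griggs's theorem, $B_q^n$ is $Q_A$ for the sequence of $n$ ones in $\Z_q$. The uniform distribution on $h$ points has concentration function $U_h(x)=\min(1,x/h)$.

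Given the concentration functions $Q$ and $R$ of two distributions, let $Q\otimes R$ be that of their product. If the second distribution has masses $y_c$, then
\[
(Q\otimes R)(x)=\max\Bigl\{\sum_cy_cQ(x_c):x_c\ge0,\ \sum_cx_c=x\Bigr\}.\tag{3}
\]
The operation $\otimes$ is commutative and associative, and by (3) it is monotone in each factor. Also $(U_h\otimes R)(x)=R(x/h)$.

For a subgroup $H$, let $A_H$ consist of the terms of $A$ in $H$, and let $\bar A$ consist of the images in $G/H$ of the other terms. Condition on the sum of those other terms. If it lies in the coset $c$, then the whole sum lies in $P$ with probability at most $Q_{A_H}(|P\cap c|)$. So (3) gives
\[
Q_A\le Q_{A_H}\otimes Q_{\bar A}.\tag{4}
\]

Pascal's rule gives $B_q^0=U_1$ and
\[
B_q^n(k)=\tfrac12\bigl(B_q^{n-1}(k-1)+B_q^{n-1}(k+1)\bigr)\qquad(n\ge1,\ 0<k<q).\tag{5}
\]
Let $\Pr_k$ refer to simple random walk on $\Z$ started at $k$, and let $\tau_x$ be the first time it visits $x$. By (5),
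\[
1-B_q^n(k)=\Pr\nolimits_k(\tau_0\le n,\ \tau_0<\tau_q)\qquad(0\le k\le q).\tag{6}
\]
In particular $B_q^n$ is nonincreasing in $n$. The standard facts about this walk that we use can be found in \cite{Fe}. We record two consequences of (6). First, for integers $1\le h\le s\le k$,
\[
\tfrac12\bigl(B_q^n(k-s)+B_q^n(k+s)\bigr)\le B_q^{n+h}(k).\tag{7}
\]
This is trivial if $k\ge q$. Otherwise the right side is $\E B_q^n(Z)$, where $Z$ is the position at time $h$ of the walk from $k$ stopped at $0$ and $q$. Since $\E Z=k$ and $|Z-k|\le s$, concavity gives (7). Second, if $d\ge3$, $0<j<d$, $s\ge j$ and $s\equiv j\pmod2$, then
\[
B_d^{s-1}(j)\ge B_d^s(j)+2^{-s},\qquad B_d^{s+1}(j)=B_d^s(j).\tag{8}
\]
The inequality holds because the walk can descend from $j$ to $1$, oscillate between $1$ and $2$, and reach $0$ at time $s$. The equality holds by parity.

\begin{proof}[Proof of Theorem 2]
We use induction on $r$. For a given $P$, we assume the hypothesis only for those $H$ with $|H|<q$ that contain the stabilizer $K$ of $P$. Let $k=|P|$. The result is trivial if $k=0$, and also if $k\ge q$ or $k>r$, since then $B_q^r(k)=1$. Otherwise $h=|K|$ satisfies $h\le k\le r$ and $h<q$. The hypothesis for $K$ gives $h\nu(K)>r-h\ge0$.

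Call a subgroup $H\supseteq K$ with $|H|<q$ \emph{tight} if $|H|\nu(H)\le r-h$. If $H$ and $H'$ are tight and neither contains the other, then $J=H\cap H'$ has index at least $2$ in both, so
\[
|J|\nu(J)\le|J|\bigl(\nu(H)+\nu(H')\bigr)\le\tfrac12\bigl(|H|\nu(H)+|H'|\nu(H')\bigr)\le r-h.
\]
Thus the tight subgroups are closed under intersection. If there are any, the smallest one $J$ satisfies $|J|\nu(J)<h\nu(K)$, so $\nu(J)<\nu(K)$. In either case there is a term $a\notin K$ that belongs to every tight subgroup.

Delete $a$ to obtain $A'$. Then $|H|(\nu_{A'}(H)+1)>r-h$ for all $H\supseteq K$ with $|H|<q$. Indeed, $\nu(H)$ is unchanged if $H$ is tight, and otherwise the left side is at least $|H|\nu(H)>r-h$. The sets $P^+=P\cup(P-a)$ and $P^-=P\cap(P-a)$ are unions of cosets of $K$, and they differ because $a\notin K$. So their sizes are $k\pm s$ with $h\le s\le k$. By induction and (7),
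\begin{align*}
\mu_A(P)&=\tfrac12\bigl(\mu_{A'}(P)+\mu_{A'}(P-a)\bigr)=\tfrac12\bigl(\mu_{A'}(P^+)+\mu_{A'}(P^-)\bigr)\\
&\le\tfrac12\bigl(B_q^{r-h}(k+s)+B_q^{r-h}(k-s)\bigr)\le B_q^r(k).\qedhere
\end{align*}
\end{proof}

Let $g,d\ge2$, and apply Theorem 2 to $m$ copies of $(1,0)$ and $t$ copies of $(0,1)$ in $\Z_g\times\Z_d$. A proper subgroup contains at most one of these two elements, so
\[
B_g^m\otimes B_d^t\le B_{gd}^r\quad\text{if }r\le m+t,\ \ r<g(t+1),\ \ r<d(m+1).\tag{9}
\]
Since $B_2^t=U_2$ for $t\ge1$, the choice $d=2$, $t=m+1$ gives
\[
B_g^m\otimes U_2\le B_{2g}^{2m+1}.\tag{10}
\]

Theorem 1 will be reduced to a bound for $B_g^m\otimes B_d^t$ when $m$ is too large for (9). If $m$ is at least a suitable multiple of $g^2t$, the first factor is nearly uniform. If it is smaller, the product is no more concentrated than a single binomial distribution, except possibly near the edge of its support. The point is that one threshold, $m=g^2t/6$, serves both purposes. Three lemmas deal with the second range.

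\begin{lemma}
Let $d\ge3$, $g\ge2$, $0<j<d$, $s\ge j$ and $s\equiv j\pmod2$. If $3n\le g^2\min(2s,s+2)$, then $B_d^s(j)\le B_{gd}^n(gj)$. Consequently, for $d\ge3$,
\[
B_d^t(j)\le B_{gd}^n(gj)\quad\text{if }3n\le g^2t\text{ and }0\le j\le\min(t,d).\tag{11}
\]
\end{lemma}

\begin{proof}
Start the walk at $gj$. Let $T_0=0$, and let $T_{i+1}$ be the first time after $T_i$ at which the walk is at distance $g$ from its position at time $T_i$. The positions at these times, divided by $g$, form a simple random walk from $j$, which by symmetry is independent of $(T_i)$. The increments $T_{i+1}-T_i$ are independent copies of $T_1$, with $\E T_1=g^2$ and $\E(\cosh\theta)^{-T_1}=1/\cosh g\theta$. Put $N=\max\{i:T_i\le n\}$. By (6) and (8),
\[
B_{gd}^n(gj)=\E B_d^N(j)\ge B_d^s(j)+2^{-s}\Pr(N<s)-\Pr(N\ge s+2).
\]
The expected time to leave $(-g,g)$ from $x$ is $g^2-x^2$, so $\E T_{N+1}\le n+g^2$. Wald's identity then gives $\E N\le n/g^2\le2s/3$, whence $\Pr(N<s)\ge1/3$. On the other hand, with $\ell=s+2$ and $\theta=3/g$, Markov's inequality gives
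\[
\Pr(T_\ell\le n)\le\frac{(\cosh\theta)^n}{(\cosh g\theta)^\ell}\le2^\ell e^{n\theta^2/2-\ell g\theta}\le2^\ell e^{-3\ell/2}\le2^{-\ell}.
\]
So $\Pr(N\ge s+2)\le2^{-s}/4$, and the first assertion follows. In (11) the cases $j=0$ and $j=d$ are trivial. Otherwise take $s\in\{t-1,t\}$ with $s\equiv j\pmod 2$, and note that $s\ge j$ and $t\le\min(2s,s+2)$.
\end{proof}

\begin{lemma}
Let $R$ be the concentration function of a distribution on $d\ge1$ points, and let $g\ge2$ and $r\ge0$. Suppose that $B_g^m\otimes R\le B_{gd}^n$ and that $R(j)\le B_{gd}^{n+r}(gj)$ for all integers $0<j<d$. Then $B_g^{m+r}\otimes R\le B_{gd}^{n+r}$.
\end{lemma}

\begin{proof}
We use induction on $r$; the hypotheses for $r\ge1$ imply those for $r-1$. It suffices to compare values at an integer $k$ with $0<k<gd$. The value of the left side is $\sum_cy_cB_g^{m+r}(k_c)$ for some integers $0\le k_c\le g$ with sum $k$. Let $s$ be the number of $c$ with $0<k_c<g$. If $s=0$, then $k=gj$ and the value is at most $R(j)$, as required. If $s\ge1$, apply (5) to each of these $s$ terms. By (3), the value is at most the average of $B_g^{m+r-1}\otimes R$ at $k-s$ and $k+s$. Now use the induction hypothesis and (7) with $h=1$.
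\end{proof}

\begin{lemma}
Let $g\ge5$, $q\ge L\ge2g$, $6m<gL$ and $2n+2\le3m$. Then $B_L^{2m}(x)\le B_q^n(x)$ for $0\le x\le L-g$.
\end{lemma}

\begin{proof}
We may take $x$ to be an integer $k\ge1$. By (6), it suffices to prove
\[
\Pr\nolimits_k(\tau_L<\tau_0\le2m)\le\Pr\nolimits_k(n<\tau_0\le2m).\tag{12}
\]
For $s\ge k$ with $s\equiv k\pmod2$ we have
\[
f_k(s):=\Pr\nolimits_k(\tau_0=s)=\frac ks\binom s{(s+k)/2}2^{-s},
\]
and $f_k(s)=0$ for other $s$. Choose $\ell\in\{L-1,L\}$ with $\ell\equiv k\pmod2$. Since $\Pr_k(\tau_\ell<\tau_0)=k/\ell$, the left side of (12) is at most $(k/\ell)\sum_{s\le2m}f_\ell(s)$.

For $\ell\le s\le2m-2$ with $s\equiv\ell\pmod 2$,
\[
\frac{f_\ell(s+2)}{f_\ell(s)}=\frac{s(s+1)}{(s+2)^2-\ell^2}\ge1,
\]
because $3s+4<gL\le L^2/2\le\ell^2$. Of the $m$ integers in $[1,2m]$ with the parity of $\ell$, at least $(2m-n-1)/2\ge m/4$ exceed $n$. Hence
\[
\sum_{s\le2m}f_\ell(s)\le4\sum_{n<s\le2m}f_\ell(s).
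\]
It remains to show that $(k/\ell)f_\ell(s)\le f_k(s)/4$ when $\ell\le s\le2m$ and $s\equiv\ell\pmod2$. Replacing $z$ by $z+2$ multiplies $\binom s{(s+z)/2}$ by $(1-u)/(1+u)\le e^{-2u}$, where $u=(z+1)/(s+1)$. Taking $z=k,k+2,\dots,\ell-2$, we get
\[
\frac k\ell\,f_\ell(s)\le f_k(s)\exp\Bigl(-\frac{\ell^2-k^2}{2(s+1)}\Bigr).
\]
Here $\ell^2-k^2\ge(g-1)(2L-g-1)\ge\frac{28}{25}gL$. Also $2(s+1)\le4m+2\le\frac{53}{75}gL$, since $gL\ge50$. So the exponential is at most $e^{-84/53}<1/4$.
\end{proof}

We can now bound the product in all cases.

\begin{lemma}
Let $g,d\ge2$, $t\ge1$ and $m\ge t-1$. Put
\[
\Pi=B_g^m\otimes B_d^t,\qquad F=B_{gd}^{m+t},\qquad F'=U_g\otimes B_d^{\max(t-2,0)}.
\]
Then $\Pi\le\max(F,F')$. If $t\ge d-1$, then $\Pi\le F$ everywhere or $\Pi\le F'$ everywhere.
\end{lemma}

\begin{proof}
\emph{Case 1: $d=2$ or $m+t<g(t+1)$.} Since $m+t\le2m+1$, we get $\Pi\le F$ from (10) or (9), respectively.

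\smallskip
\emph{Case 2: $d\ge3$ and $6m\ge g^2t$.} We show that $\Pi\le F'$. Let $\xi$ be the distribution of the subset sums of $m$ ones in $\Z_g$, and let $\lambda=e^{-\pi^2/12}<0.44$. Fourier inversion and the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ give, for every $z$,
\[
|g\,\xi(z)-1|\le\sum_{j=1}^{g-1}\Bigl|\cos\frac{\pi j}g\Bigr|^m\le2\sum_{j\ge1}\lambda^{tj^2}\le2^{1-t}\frac{2\lambda}{1-\lambda^3}\le2^{1-t}.
\]
So each mass of the product distribution is $1\pm2^{1-t}$ times what it would be if $\xi$ were uniform. Put $y=x/g$ and $b=B_d^t(y)$. Applying this comparison to $f$ and to $1-f$ in the definition of $\Pi(x)$, we obtain
\[
\Pi(x)\le b+2^{1-t}\min(b,1-b).\tag{13}
\]
The slopes of $B_d^t$ are at most $B_d^1(1)=1/2$. If $t\le2$, then (13) gives $\Pi(x)\le2b\le y$, and we are done because $F'(x)=\min(1,y)$.

Let $t\ge3$ and $\ell=\min(t,d-1)$. For $y\ge\ell+1$ we have $b=F'(x)=1$. For $0\le y\le\ell+1$ put $w(y)=\min(1,y,\ell+1-y)$, so that $\min(b,1-b)\le w(y)/2$. For $j=1,\dots,\ell$, inequality (8) with $s\in\{t-1,t\}$ gives $B_d^{t-2}(j)\ge B_d^t(j)+2^{-t}$. By linear interpolation and (13),
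\[
F'(x)=B_d^{t-2}(y)\ge b+2^{-t}w(y)\ge\Pi(x).
\]

\smallskip
In the remaining cases $d\ge3$ and $(g-1)t+g\le m<g^2t/6$. This forces $g^2>6(g-1)$, so
\[
g\ge5,\qquad m\ge4t+5,\qquad 3(m+t)\le g^2t.
\]

\smallskip
\emph{Case 3: $t\ge d-1$.} By (9), $B_g^{t-1}\otimes B_d^t\le B_{gd}^{2t-1}$. By (11), $B_d^t(j)\le B_{gd}^{m+t}(gj)$ for $0<j<d$. Lemma 2 with $r=m-t+1$ gives $\Pi\le F$.

\smallskip
\emph{Case 4: $t\le d-2$.} Put $p=\lceil t/2\rceil$ and $L=2pg\le gd$. The binomial coefficients of order $2p-1$ come in equal pairs, so
\[
B_d^t\le B_d^{2p-1}=B_{2p}^{2p-1}=U_2\otimes R,
\]
where $R$ is the concentration function of a distribution on $p$ points. For integers $0<i<p$, Lemma 1 with $s=2p-2\ge2$ gives
\[
R(i)=B_{2p}^{2p-1}(2i)\le B_{2p}^{2p-2}(2i)\le B_L^{2m}(2gi),
\]
because $6m<g^2t\le g^2(s+2)$. Trivially $B_{2g}^0\otimes R\le B_L^0$. So by (10) and Lemma 2,
\[
\Pi\le B_g^m\otimes U_2\otimes R\le B_{2g}^{2m}\otimes R\le B_L^{2m}.
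\]
Lemma 3, with $n=m+t$ and $q=gd$, now gives $\Pi(x)\le F(x)$ for $x\le L-g$. For larger $x$ we have $x/g\ge2p-1\ge\max(t-1,1)$, so $F'(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For a proper subgroup $H$ put $F_H=U_{|H|}\otimes B_{[G:H]}^{\nu^*(H)}$. We prove two statements together, by induction on $|G|$.
\begin{itemize}
\item[(i)] $Q_A\le\max_HF_H$.
\item[(ii)] If $\nu(H)\ge[G:H]-1$ for all proper $H$, then $Q_A\le F_H$ for some one $H$.
\end{itemize}
Among the proper subgroups that minimize $|H|\nu(H)$, choose $H$ of least order. Put $d=[G:H]$ and $t=\nu(H)$; then $t\ge1$ because $A$ generates $G$. Every proper subgroup $H'\supseteq H$ satisfies $[H':H]\nu(H')\ge t$. So Theorem 2, applied in $G/H$, gives $Q_{\bar A}\le B_d^t$. If $H=0$, this proves (i) and (ii).

Suppose that $H\ne0$. For every proper subgroup $K$ of $H$, the choice of $H$ gives $|K|\nu(K)>|H|t$, that is,
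\[
\nu_{A_H}(K)=\nu(K)-t\ge t\bigl([H:K]-1\bigr)+1.\tag{14}
\]
Thus $A_H$ generates $H$ and satisfies the hypothesis of (ii). By induction there is a proper subgroup $K$ of $H$ with
\[
Q_{A_H}\le U_{|K|}\otimes B_g^m,\qquad g=[H:K],\quad m=\nu^*_{A_H}(K).
\]
By (14), $\nu_{A_H}(K)\ge t+1\ge2$. Hence $m\ge t-1$ and $m+t=\nu^*(K)$. Now (4) yields
\[
Q_A\le U_{|K|}\otimes B_g^m\otimes B_d^t.
\]
In the notation of Lemma 4, $U_{|K|}\otimes F=F_K$ and $U_{|K|}\otimes F'=F_H$. So $Q_A\le\max(F_K,F_H)$, which proves (i). Under the hypothesis of (ii) we have $t\ge d-1$, and the second assertion of Lemma 4 proves (ii).

For (a), let $H$ attain the maximum in (2), and let $A'$ be the sequence (1) with $d=[\Z_q:H]$ and $t=\nu_A(H)$. If a proper subgroup $K$ contains $H$, then $\nu_{A'}(K)=t\ge\nu_A(K)$. Otherwise $\nu_{A'}(K)=n$. As noted after (1), $Q_{A'}(k)\ge B_d^t(k/|H|)$.

For (b), let $t\ge2$ be even, let $p>t$ be prime, and take $t$ ones and $m$ copies of $p$ in $\Z_{p^2}$. Put $\gamma=2^{-t}\binom t{t/2}$. Then $\gamma=B_p^{t-1}(1)$ and $\gamma>1/(t+1)\ge1/p$. Since $p\nmid2^m$,
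\[
Q_A(1)=\gamma B_p^m(1)>\gamma/p=B_p^{t-1}(1/p).
\]
The only other proper subgroup is $0$, and its contribution $B_{p^2}^{m+t}(1)$ tends to $1/p^2<\gamma/p$ as $m\to\infty$. So the modified inequality fails for large $m$.
\end{proof}

The case $k=1$ is the problem of Vaughan and Wooley with the coprimality condition removed.

\begin{corollary}
Let $A$ be as in Theorem 1, and let $\rho\in G$. Writing $t=\nu^*(H)$, we have
\[
\mu_A(\{\rho\})\le\max_{H\ne G}\frac1{2^t|H|}\binom t{\lfloor t/2\rfloor}_{[G:H]}\le\frac1{|G|}+\max_{H\ne G}\frac1{2^t|H|}\binom t{\lfloor t/2\rfloor}.
\]
\end{corollary}

The second inequality follows from (6), which gives $B_d^t(1)\le\Pr_1(\tau_d<\tau_0)+\Pr_1(\tau_0>t)$.

\section{Related remarks}

The proof of Theorem 2 descends from the inductions of Kleitman \cite{Kl} and Griggs \cite{Gr}. The form used here, which acts on the target set and appeals to the recurrence (5), is that of \cite{JS}. What we add is to choose the deleted term according to the stabilizer of the target set, and to let that term count for as many steps as the stabilizer has elements. Passing to the smallest tight subgroup is in the spirit of Hamidoune's atoms \cite{Hm}. If all terms have order at least $q$, then $\nu(H)=n$ whenever $|H|<q$, so Theorem 2 also contains the abelian case of \cite[Theorem 1]{JS}.

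For $n<q$, Theorem 2 says exactly how far the coprimality hypothesis can be weakened in terms of $\nu$.

\begin{corollary}
Let $n<q$. For each subgroup $H$ of $\Z_q$ other than $0$ and $\Z_q$, let $t_H\in\{0,\dots,n\}$ be given, with $t_{H'}\le t_H$ whenever $H\subseteq H'$. The bound $\mu_A(P)\le B_q^n(|P|)$ holds for all $P$ and all sequences of $n$ nonzero residues satisfying $\nu(H)\ge t_H$ for every $H$ if and only if $t_H\ge\lfloor n/|H|\rfloor$ for every $H$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem 2 with $r=n$. If $t_H<\lfloor n/|H|\rfloor$, then the sequence (1) with $t=t_H$ meets all the constraints and has at most $|H|(t_H+1)\le n$ distinct sums. But $B_q^n(n)=1-2^{-n}<1$.
\end{proof}

For small $k$, or for $n$ much larger than $q$, Theorem 1 shows that fewer terms suffice.

\begin{corollary}
Let $A$ be as in Theorem 1, with $|G|=q$. Suppose that
\[
\nu(H)\ge\max\bigl(3n/|H|^2,\ k/|H|\bigr)+2
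\]
for every subgroup $H$ other than $0$ and $G$. Then $\mu_A(P)\le B_q^n(k)$ for every $k$-set $P$.
\end{corollary}

\begin{proof}
We check that $F_H(k)\le B_q^n(k)$ for $H\ne0$. If $[G:H]=2$, then $F_H=U_q$. Otherwise apply (11), with $g=|H|$ and $t=\nu^*(H)$, at $j=\lfloor k/g\rfloor$ and $j=\lceil k/g\rceil$. Between the two points $gj$, the function $F_H$ is linear and $B_q^n$ is concave.
\end{proof}

For example, let $p$ be prime, $n\le p^2/3$ and $k\le p$. Then Griggs's bound holds for any $n$ nonzero residues mod $p^2$ of which at least three are reduced.

Taking $k=|G|-1$ in Theorem 1 gives the analogue of Griggs's lower bound \cite[Corollary 2]{Gr}.

\begin{corollary}
Let $A$ be as in Theorem 1, and let $\rho\in G$. Writing $t=\nu^*(H)$ and $d=[G:H]$, we have
\[
\mu_A(\{\rho\})\ge\min_{H\ne G}\frac1{2^t|H|}\binom t{\lceil(t-d)/2\rceil}_d.
\]
\end{corollary}

Theorem 1 locates the maximum of $\mu_A(P)$, under any lower bounds on the numbers $\nu(H)$ in $\Z_q$, to within two terms of the sequence. We do not have an exact formula for that maximum, and part (b) rules out the obvious one. Another natural guess is that replacing each $a_i$ by $(a_i,q)$ never decreases concentration. This fails even for prime powers. Modulo $27$, the sequence $1,1,2,3,3$ has $22$ of its $32$ sums in $\{3,\dots,7\}$, while no five residues contain more than $21$ sums of $1,1,1,3,3$.

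\end{document}
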